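\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,chngcntr}
\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codim}{codim}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\Ah}{\hat{A}}
\newcommand{\newpar}{\subsection{}}

\begin{document}

\title{Holomorphic one-forms and the sign of Todd classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every component of the Chern character of a GV-sheaf on a complex abelian variety is nonnegative against products of holomorphic one-forms and their conjugates. This gives a sign to all Todd classes of a variety of maximal Albanese dimension, with an exact criterion for equality. The proof uses line bundles that exist only on the universal covering space.
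\end{abstract}

\maketitle

\section*{Introduction}

\newpar
Let $X$ be a smooth complex projective variety of dimension $n$. Holomorphic one-forms put strong restrictions on the canonical bundle of $X$. Popa and Schnell \cite{PS} proved that $k$ pointwise independent one-forms force $\kappa(X)\le n-k$. Green and Lazarsfeld \cite{GL} proved that $n$ generically independent one-forms force
\[
 \chi(X,\omega_X)=(-1)^n\int_X\td_n(X)\ge 0.
\]
In that case, $X$ is said to have maximal Albanese dimension, and Ein and Lazarsfeld \cite{EL} showed that equality is possible only if the Albanese image is fibered by tori. These last two results concern the top Todd class alone.

\begin{question}\label{question}
If $X$ has maximal Albanese dimension, do all the classes $(-1)^j\td_j(X)$ have a sign? If so, what does their vanishing mean?
\end{question}

The positivity theorem of Fulton and Lazarsfeld \cite{FL} does not answer this, even when $\Omega^1_X$ is globally generated, because the Todd polynomials are not Schur positive. For instance, $\td_4(L)=-c_1(L)^4/720$ for a line bundle $L$.

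\newpar
We answer the question with a theorem about coherent sheaves. Let $A$ be a complex abelian variety of dimension $g$, and write $P_\alpha$ for the line bundle corresponding to a point $\alpha\in\Ah$. For a coherent sheaf $\F$ on $A$, set
\[
 V^q(\F)=\bigl\{\alpha\in\Ah \bigm| H^q(A,\F\otimes P_\alpha)\ne0\bigr\}.
\]
Recall that $\F$ is a \emph{GV-sheaf} if $\codim V^q(\F)\ge q$ for every $q>0$. It is \emph{M-regular} if these inequalities are strict, and it satisfies $IT_0$ if these loci are empty. Given one-forms $\omega_1,\dots,\omega_k\in H^0(A,\Omega^1_A)$, we define
\[
 \tau(\F;\omega_1,\dots,\omega_k)=\int_A\ch_{g-k}(\F)\wedge
 (i\omega_1\wedge\bar\omega_1)\wedge\dots\wedge(i\omega_k\wedge\bar\omega_k).
\]
For $k=0$, this is the Euler characteristic of $\F$.

\begin{theorem}\label{main}
If $\F$ is a GV-sheaf on $A$, then
\[
 \tau(\F;\omega_1,\dots,\omega_k)\ge0
\]
for all $0\le k\le g$ and all holomorphic one-forms $\omega_1,\dots,\omega_k$. If $\F$ is M-regular, then equality holds if and only if $\omega_1\wedge\dots\wedge\omega_k$ restricts to zero on the smooth locus of every irreducible component of $\Supp\F$.
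\end{theorem}

The one-forms are arbitrary. The class against which $\ch(\F)$ is tested is therefore usually not a combination of algebraic classes.

\newpar
Here are two purely algebraic consequences.

\begin{corollary}\label{nef}
If $\F$ is a GV-sheaf on $A$, then $\int_Y\ch_j(\F)\ge0$ for every subvariety $Y\subseteq A$ of dimension $j$. In particular, the Hilbert polynomial of $\F$ with respect to any ample line bundle has nonnegative coefficients.
\end{corollary}

\begin{proof}
Average the current of integration along $Y$ over all translations. The result is a constant form that represents $[Y]$. It is an integral, with respect to a positive measure, of the forms $\bigwedge_{l}i\omega_l\wedge\bar\omega_l$, where $\omega_1,\dots,\omega_{g-j}$ is an orthonormal basis of the conormal space at a smooth point of $Y$. Now apply Theorem~\ref{main}.
\end{proof}

Thus every $\ch_j(\F)$ is nef in the sense of \cite{DELV}. By contrast, Chern characters of degree at least two are not among the positive polynomials for ample vector bundles \cite{FL}. The second consequence is a B\'ezout inequality with a factorial in the denominator.

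\begin{corollary}
Let $Z\subseteq A$ be a closed subscheme of pure codimension $c\ge1$, and let $L$ be a line bundle such that $\mathscr{I}_Z\otimes L$ is a GV-sheaf. Then $c_1(L)^c/c!-[Z]$ is nef.
\end{corollary}

\begin{proof}
This class is $\ch_c(\mathscr{I}_Z\otimes L)$.
\end{proof}

The constant is optimal: the ideal sheaf of $W_d$ in a Jacobian becomes a GV-sheaf after twisting by $\Theta$ \cite{PP-min}, and the class is then zero by Poincar\'e's formula.

\newpar\label{CJ}
Now let $f\colon X\to A$ be a morphism from a smooth projective variety, and let $\F$ be one of the sheaves $R^qf_*\omega_X$ or $f_*\omega_X^{\otimes m}$ with $m\ge1$. By \cite{CJ,PPS,LPS}, there is a finite decomposition
\begin{equation}\label{decomp}
 \F\simeq\bigoplus_j p_j^*\F_j\otimes P_{\alpha_j},
\end{equation}
where $p_j\colon A\to A_j$ is a surjective homomorphism with connected kernel, $\F_j$ is a nonzero M-regular sheaf on $A_j$, and $\alpha_j$ is a torsion point. Consequently, $V^0(\F)$ is the union of the translated tori $\Ah_j-\alpha_j$. We say that a subspace $W\subseteq H^0(A,\Omega_A^1)$ is \emph{transverse} to such a torus if
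\[
 W+p_j^*H^0(A_j,\Omega^1_{A_j})=H^0(A,\Omega_A^1).
\]

\begin{corollary}\label{direct}
For such a sheaf $\F$, one has $\tau(\F;\omega_1,\dots,\omega_k)\ge0$. The inequality is strict if and only if $f^*(\omega_1\wedge\dots\wedge\omega_k)\ne0$ and the span of $\omega_1,\dots,\omega_k$ is transverse to some irreducible component of $V^0(\F)$.
\end{corollary}

\begin{proof}
We may assume that the one-forms are a basis of their span $W$. A change of basis multiplies $\tau$ by a positive number. Fix a summand in \eqref{decomp}, and let $B=\ker p_j$.

If $W$ does not map onto $H^0(B,\Omega_B^1)$, then the integral of $\bigwedge_l i\omega_l\wedge\bar\omega_l$ along the fibers of $p_j$ is zero, and so the summand contributes nothing. Otherwise, choose the basis so that $\omega_l=p_j^*\omega_l'$ for $l\le r=k-\dim B$, and so that the remaining forms restrict to a basis of $H^0(B,\Omega_B^1)$. The summand then contributes a positive multiple of $\tau(\F_j;\omega_1',\dots,\omega_r')$.

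The sheaf $\F$ is torsion-free on $f(X)$; for higher direct images, this is Koll\'ar's theorem \cite{Kollar}. Hence $f(X)=p_j^{-1}(\Supp\F_j)$. It follows that $\omega_1'\wedge\dots\wedge\omega_r'$ is nonzero on $\Supp\F_j$ exactly when $f^*(\omega_1\wedge\dots\wedge\omega_k)\neq0$. We conclude by applying Theorem~\ref{main} to each $\F_j$. Only the irreducible components of $V^0(\F)$ need to be considered, because enlarging a torus preserves transversality.
\end{proof}

\newpar
We can now answer Question~\ref{question}.

\begin{corollary}\label{todd}
Suppose that $f\colon X\to A$ is generically finite onto its image, and let $c=\codim V^0(f_*\omega_X)$.
\begin{enumerate}
\item For $0\le k\le n$ and any one-forms $\omega_1,\dots,\omega_k$ on $A$, we have
\[
 (-1)^{n-k}\int_X\td_{n-k}(X)\wedge\bigwedge_{l=1}^k f^*(i\omega_l\wedge\bar\omega_l)\ge0.
\]
If $\chi(X,\omega_X)\ne0$, equality holds if and only if $f^*(\omega_1\wedge\dots\wedge\omega_k)=0$.
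\item For any ample line bundle $L$ on $A$, the number
\[
 t_k=(-1)^{n-k}\int_X\td_{n-k}(X)\cdot c_1(f^*L)^k
\]
is zero for $0\le k<c$, and positive for $c\le k\le n$.
\item If $t_k=0$, then $f(X)$ is invariant under an abelian subvariety of dimension greater than $k$. If $t_k\ne0$, then the pullbacks of any $k+1$ one-forms on $A$ are linearly dependent at some point of $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
The higher direct images of $\omega_X$ vanish, and so the Grothendieck--Riemann--Roch theorem gives $\ch(f_*\omega_X)=f_*\sum_j(-1)^j\td_j(X)$. If $\chi(X,\omega_X)\ne0$, then $V^0(f_*\omega_X)=\Ah$. Therefore (1) is a special case of Corollary~\ref{direct}.

The class $c_1(L)^k$ is a positive multiple of the average of $\bigwedge_l i\omega_l\wedge\bar\omega_l$ over all $k$-frames that are orthonormal with respect to $L$. By (1), the number $t_k$ is nonnegative, and it is positive if and only if some frame satisfies the two conditions in Corollary~\ref{direct}. Both conditions are Zariski open. The first can be satisfied exactly when $k\le n$, and the second exactly when $k\ge c$. This proves (2).

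For (3), choose a summand in \eqref{decomp} with $\dim\ker p_j=c$. We have seen that $f(X)$ is invariant under $\ker p_j$, which gives the first assertion. For the second, let $u=p_j\circ f$, and let $M$ be an ample line bundle on $A_j$. Since M-regular sheaves are ample \cite{Debarre-cov}, the sheaf $\operatorname{Sym}^N\F_j\otimes M^{-1}$ is globally generated for large $N$. Take $N$ divisible by the order of $\alpha_j$. The nonzero morphism $u^*\F_j\otimes f^*P_{\alpha_j}\to\omega_X$ then produces a nonzero section of $\omega_X^{\otimes N}\otimes u^*M^{-1}$. According to \cite[Theorem~2.1]{PS}, such a section forces every one-form pulled back from $A_j$ to have a zero on $X$. The one-forms from $A_j$ make up a subspace of codimension $c\le k$, and the assertion follows.
\end{proof}

For $k=0$, the first half of (3) is the theorem of Ein and Lazarsfeld. In \S\ref{kahler}, we extend the inequality in (1) to compact K\"ahler manifolds.

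\newpar
The closest earlier results that we know are the following. Jiang and Pareschi \cite{JP} study the cohomology of GV-sheaves twisted by rational multiples of a polarization. Y.~Chen \cite[Theorem~3.3]{Chen} characterizes the GV-sheaves whose Chern character is concentrated in a single degree. Jost and Zuo \cite{JZ} use $L^2$-cohomology to control the sign of the Euler characteristic. The device of twisting by a line bundle on which the deck group acts only projectively is due to Gromov \cite{Gromov}, who adapted an idea of Vafa and Witten; see also \cite{Eyssidieux}.

Our results have definite limits. We prove that the classes $\ch_j(\F)$ are nef, but we do not know whether they are pseudo-effective. Our method also falls short of Debarre's conjecture on minimal cohomology classes \cite{Debarre-min}, the central problem relating generic vanishing to cycle classes; see \cite{MP}.

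\section*{Proof of the theorem}

\newpar
To explain the idea, suppose first that $\omega_1,\dots,\omega_k$ are a basis for the one-forms on a quotient $A/B$. Then $\tau(\F;\omega_1,\dots,\omega_k)$ is a positive multiple of the Euler characteristic of $\F$ on a general translate of $B$, and one can use generic vanishing there. In general, the one-forms define a foliation with noncompact leaves. Instead of restricting to a leaf, we twist by a class that is large in the transverse directions and zero along the leaves.

\begin{proposition}\label{real}
Let $\F$ be a GV-sheaf on $A$, and let $\theta$ be a semipositive real $(1,1)$-form with constant coefficients. Then
\[
 \int_A\ch(\F)\,e^{\theta}\ge0.
\]
\end{proposition}

This implies the inequality in Theorem~\ref{main}. Indeed, take $\theta=t\sum_l i\omega_l\wedge\bar\omega_l$ with $t>0$. Each summand has square zero, and so
\[
 \int_A\ch(\F)\,e^\theta=\int_A\ch(\F)\prod_{l=1}^k\bigl(1+t\,i\omega_l\wedge\bar\omega_l\bigr).
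\]
This is a polynomial in $t$ of degree at most $k$, and the coefficient of $t^k$ is $\tau(\F;\omega_1,\dots,\omega_k)$. Since the polynomial is nonnegative for all $t>0$, that coefficient is nonnegative.

Note that one cannot obtain Proposition~\ref{real} by approximating $\theta$ with rational polarizations, because $A$ may have Picard number one.

\newpar
We begin by reducing the problem to vector bundles. We use the fact that the tensor product of a GV-sheaf with an ample line bundle satisfies $IT_0$ \cite[Proposition~3.1]{PP3}.

\begin{lemma}\label{reduce}
It is enough to prove Proposition~\ref{real} for locally free sheaves that satisfy $IT_0$.
\end{lemma}

\begin{proof}
Fix an ample line bundle $L$, and set $\ell=c_1(L)$. Suppose first that $\F$ satisfies $IT_0$. Let $\mu\colon A\times A\to A$ be the addition morphism, and define
\[
 E_r=\mu_*\bigl(\F\boxtimes L^{\otimes r}\bigr),\qquad r\ge1.
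\]
The change of coordinates $(x,y)\mapsto(x,x+y)$ shows that $\F\boxtimes L^{\otimes r}$ is flat with respect to $\mu$, and that its restriction to each fiber is the tensor product of $\F$ with an ample line bundle. Hence the higher direct images vanish, and $E_r$ is locally free. Because $\mu^*P_\alpha\simeq P_\alpha\boxtimes P_\alpha$, the K\"unneth formula shows that $E_r$ satisfies $IT_0$.

By the Grothendieck--Riemann--Roch theorem, $\ch(E_r)$ is the Pontryagin product of $\ch(\F)$ and $e^{r\ell}$. As $r\to\infty$, the class $e^{r\ell}/\chi(L^{\otimes r})$ converges to the class of a point. Therefore $\ch(E_r)/\chi(L^{\otimes r})$ converges to $\ch(\F)$, and the inequality for the bundles $E_r$ implies the one for $\F$.

Now let $\F$ be any GV-sheaf, and let $[m]\colon A\to A$ be multiplication by $m\ge1$. By the projection formula, $V^q([m]^*\F)=m\cdot V^q(\F)$. Thus $[m]^*\F$ is a GV-sheaf, and $[m]^*\F\otimes L$ satisfies $IT_0$. Applying the previous case with the form $m^2\theta$, we get
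\[
 0\le\int_A[m]^*\ch(\F)\,e^{\ell+m^2\theta}=m^{2g}\int_A\ch(\F)\,e^{\theta+\ell/m^2}.
\]
It remains to divide by $m^{2g}$ and let $m\to\infty$.
\end{proof}

\newpar
The condition $IT_0$ is cohomological, whereas the vanishing theorem we need is about curvature. The following lemma connects the two. We call a vector bundle on $A$ \emph{elementary} if its pullback under some isogeny is a direct sum of ample line bundles.

\begin{lemma}\label{resolve}
Let $E$ be a vector bundle that satisfies $IT_0$. Then there is an exact sequence of vector bundles
\[
 0\to E'\to G\to E\to0
\]
in which $G$ is elementary and $E'$ satisfies $IT_0$.
\end{lemma}

\begin{proof}
Let $\Phi\colon D^b(A)\to D^b(\Ah)$ be the Fourier--Mukai transform. By \cite[Theorem~2.2]{Mukai}, it is an equivalence, with inverse $[-1]^*\circ\Psi[g]$, where $\Psi$ is the transform in the opposite direction. In particular, $\Phi^{-1}$ takes a coherent sheaf to a complex without cohomology in positive degrees.

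Since $E$ satisfies $IT_0$, its transform $\Phi E$ is a vector bundle. Choose an ample line bundle $M$ on $\Ah$ and an exact sequence of vector bundles
\[
 0\to R\to(M^{-1})^{\oplus N}\to\Phi E\to0.
\]
The transform $G=\Phi^{-1}(M^{-1})^{\oplus N}$ is an elementary vector bundle, placed in degree zero \cite[Proposition~3.11]{Mukai}. Consider the distinguished triangle
\[
 \Phi^{-1}R\to G\to E\to\Phi^{-1}R[1].
\]
Because $\Phi^{-1}R$ has no cohomology in degree one, $G\to E$ is surjective, and its kernel $E'$ is isomorphic to $\Phi^{-1}R$. Then $\Phi E'\simeq R$ is a vector bundle in degree zero, and so $E'$ satisfies $IT_0$ by base change.
\end{proof}

\newpar
We now pass to the universal covering space. Write $A=V/\Gamma$, and fix a flat K\"ahler metric. There is a positive semidefinite Hermitian form $h$ on $V$, linear in its first argument, such that
\[
 \theta=\frac{i}{2\pi}\,\partial\bar\partial\,h(z,z).
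\]
Let $L_h$ be the trivial line bundle on $V$ with the metric $e^{-h(z,z)}$. Its Chern form is $\theta$.

Given a holomorphic vector bundle $E$ on $A$, choose a Hermitian metric, and denote the pullback to $V$ by $\tilde E$. Let $C^q(E)$ be the space of square-integrable $(0,q)$-forms $u$ with values in $\tilde E\otimes L_h$ such that the distribution $\bar\partial u$ is also square-integrable. These spaces form a complex $C^\bullet(E)$. It does not depend on the metric on $E$, since $A$ is compact. For the same reason, it does not change when we pull $E$ back by an isogeny and identify the two universal covering spaces.

\begin{lemma}\label{vanish}
If a vector bundle $E$ satisfies $IT_0$, then $H^q\bigl(C^\bullet(E)\bigr)=0$ for every $q>0$.
\end{lemma}

\begin{proof}
If $E$ is an ample line bundle, give it a metric of constant positive curvature. The curvature of $\tilde E\otimes L_h$ is then bounded below by a positive multiple of the K\"ahler form. The metric on $V$ is complete, and its canonical bundle is flat and trivial. The assertion is therefore H\"ormander's $L^2$-existence theorem \cite[Chapter~VIII]{Demailly}. It follows that the assertion also holds for elementary bundles.

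Next, a short exact sequence of vector bundles on $A$ induces a short exact sequence of the complexes $C^\bullet$. Indeed, the sequence has a smooth splitting $s$ on $A$. The pullbacks of $s$ and $\bar\partial s$ to $V$ are bounded, and so $s$ lifts elements of $C^q$ to elements of $C^q$.

Starting from $E_0=E$, Lemma~\ref{resolve} gives exact sequences $0\to E_{j+1}\to G_j\to E_j\to0$ with $G_j$ elementary. For $q>0$, we obtain
\[
 H^q\bigl(C^\bullet(E_0)\bigr)\simeq H^{q+1}\bigl(C^\bullet(E_1)\bigr)\simeq\dots\simeq H^{q+g}\bigl(C^\bullet(E_g)\bigr).
\]
The last group is zero because $q+g>\dim V$.
\end{proof}

\newpar\label{index}
To turn this vanishing into an inequality, we use Atiyah's $L^2$-index theorem \cite{Atiyah}, in the version for central extensions of the deck group given by Gromov \cite[\S2.3]{Gromov}. The statement is as follows.

Let $Y\to X$ be a Galois covering of a compact K\"ahler manifold, and let $E$ be a Hermitian holomorphic vector bundle on $X$, with pullback $\tilde E$. Let $\mathcal L$ be a Hermitian holomorphic line bundle on $Y$, and assume that every deck transformation lifts to a holomorphic isometry of $\mathcal L$. The lifts need not form an action of the deck group. The Chern form of $\mathcal L$ then descends to a form $\theta$ on $X$. Let $(u_\nu)$ be an orthonormal basis for the square-integrable harmonic $(0,q)$-forms with values in $\tilde E\otimes\mathcal L$. The function $b_q=\sum_\nu|u_\nu|^2$ also descends to $X$, and the theorem says that
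\begin{equation}\label{atiyah}
 \sum_q(-1)^q\int_Xb_q\,d\mathrm{vol}=\int_X\td(X)\ch(E)\,e^\theta.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{real}]
By Lemma~\ref{reduce}, we may assume that $\F=E$ is a vector bundle satisfying $IT_0$. For $\gamma\in\Gamma$, define
\[
 (T_\gamma u)(z)=\exp\Bigl(h(z,\gamma)-\tfrac12h(\gamma,\gamma)\Bigr)\,u(z-\gamma).
\]
The exponential factor is holomorphic in $z$, and
\[
 |T_\gamma u(z)|^2e^{-h(z,z)}=|u(z-\gamma)|^2e^{-h(z-\gamma,z-\gamma)}.
\]
Thus $T_\gamma$ lifts translation by $\gamma$ to a holomorphic isometry of $L_h$, and \eqref{atiyah} applies to the covering $V\to A$.

A square-integrable harmonic form is $\bar\partial$-closed and orthogonal to the image of $\bar\partial$. Lemma~\ref{vanish} therefore gives $b_q=0$ for $q>0$. Since $\td(A)=1$, we conclude that
\[
 \int_A\ch(E)\,e^\theta=\int_Ab_0\,d\mathrm{vol}\ge0. \qedhere
\]
\end{proof}

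\newpar
It remains to treat the case of equality. We shall show that one can remove from a multiple of an M-regular sheaf a piece supported on any given subvariety of its support, without losing the generic vanishing property.

\begin{lemma}\label{subtract}
Let $\F$ be an M-regular sheaf, and let $Z\subseteq\Supp\F$ be an irreducible closed subvariety. There are an integer $N\ge1$, a GV-sheaf $\K$, and a coherent sheaf $\Q$ with support $Z$, such that
\[
 N\ch(\F)=\ch(\K)+\ch(\Q).
\]
\end{lemma}

\begin{proof}
An M-regular sheaf is continuously globally generated \cite[Proposition~2.13]{PP1}. This means that any nonempty open subset of $\Ah$ contains points $\alpha_1,\dots,\alpha_r$ for which the evaluation morphism
\[
 \bigoplus_{j=1}^rH^0(A,\F\otimes P_{\alpha_j})\otimes P_{\alpha_j}^{-1}\to\F
\]
is surjective. Choose these points outside all the loci $V^q(\F)$ with $q>0$, and compose with the surjection $\F\to\F\otimes\shO_Z$.

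Let $L$ be a sufficiently ample line bundle, and set $\Q=\F\otimes\shO_Z\otimes L$. By Serre's theorems, we may assume that $\Q$ satisfies $IT_0$, that each $L\otimes P_{\alpha_j}^{-1}$ is globally generated, and that
\begin{equation}\label{mult}
 \bigoplus_{j=1}^rH^0(A,\F\otimes P_{\alpha_j})\otimes H^0(A,L\otimes P_{\alpha_j}^{-1})\to H^0(A,\Q)
\end{equation}
is surjective. Now evaluate the sections of the line bundles instead of those of $\F$. This gives a surjection
\[
 \G=\bigoplus_{j=1}^r(\F\otimes P_{\alpha_j})\otimes H^0(A,L\otimes P_{\alpha_j}^{-1})\to\Q,
\]
whose kernel we call $\K$. In cohomology, $\ch(\G)=N\ch(\F)$ with $N=r\cdot h^0(A,L)$.

The induced map on global sections is \eqref{mult}, and $H^1(A,\G)=0$ by the choice of the $\alpha_j$. Hence $H^1(A,\K)=0$, and so $V^1(\K)$ is a proper closed subset of $\Ah$. For $q\ge2$, we have $V^q(\K)=V^q(\G)$ because $\Q$ satisfies $IT_0$, and this is a finite union of translates of $V^q(\F)$. Therefore $\K$ is a GV-sheaf.
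\end{proof}

\newpar
We can now finish the proof of Theorem~\ref{main}. Let $\F$ be M-regular, and write $\eta=\omega_1\wedge\dots\wedge\omega_k$, so that $\bigwedge_l i\omega_l\wedge\bar\omega_l=i^{k^2}\eta\wedge\bar\eta$.

Suppose that $\eta$ is nonzero on the tangent space at a smooth point $y$ of a component $Y$ of $\Supp\F$. Choose a $k$-dimensional subspace of $T_yY$ on which $\eta$ is nonzero. By cutting $Y$ with hypersurfaces, we find an irreducible subvariety $Z\subseteq Y$ that is smooth at $y$ and has this tangent space. For the sheaf $\Q$ in Lemma~\ref{subtract}, we have $\ch_{g-k}(\Q)=\rho[Z]$, where $\rho\ge1$ is its length at the generic point of $Z$. The inequality that we have already proved, applied to $\K$, gives
\[
 N\,\tau(\F;\omega_1,\dots,\omega_k)\ge\rho\int_Zi^{k^2}\eta\wedge\bar\eta>0.
\]

Conversely, suppose that $\eta$ restricts to zero on the smooth locus of every component $Y$ of $\Supp\F$. Then its pullback to a resolution of $Y$ is zero. Every subvariety $Z\subseteq Y$ is dominated by a subvariety of the resolution, and so, by generic smoothness, $\eta$ restricts to zero on the smooth locus of $Z$ as well. By the Riemann--Roch theorem for singular schemes \cite[Theorem~18.3]{Fulton}, the class $\ch_{g-k}(\F)$ is a rational combination of classes of $k$-dimensional subvarieties of $\Supp\F$. Hence $\tau(\F;\omega_1,\dots,\omega_k)=0$. This completes the proof of Theorem~\ref{main}, and with it the proofs of the corollaries.

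\newpar\label{kahler}
We close with the K\"ahler case. Lemma~\ref{resolve} was needed because a GV-sheaf does not come with a metric. For the canonical bundle, one can work directly on the manifold, and projectivity plays no role.

\begin{proposition}
Let $X$ be a compact K\"ahler manifold of dimension $n$ and of maximal Albanese dimension. For all holomorphic one-forms $\omega_1,\dots,\omega_k$ on $X$, with $0\le k\le n$, we have
\[
 (-1)^{n-k}\int_X\td_{n-k}(X)\wedge\bigwedge_{l=1}^ki\omega_l\wedge\bar\omega_l\ge0.
\]
\end{proposition}

\begin{proof}
Let $f\colon X\to V/\Gamma$ be the Albanese mapping, and lift it to a mapping $Y\to V$ from the universal covering space of $X$. Let $h$ be a positive definite Hermitian form on $V$, with associated form $\theta$, and let $\mathcal L$ be the pullback of $L_h$ to $Y$. The operators $T_\gamma$ lift the deck transformations to holomorphic isometries of $\mathcal L$.

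The curvature of $\mathcal L$ is semipositive, and it is positive on a dense open set. By the Bochner--Kodaira--Nakano inequality on the complete K\"ahler manifold $Y$, a square-integrable harmonic $(n,q)$-form with values in $\mathcal L$ must vanish on that open set when $q>0$. By continuity, it is then zero. Thus \eqref{atiyah}, with $E=\omega_X$, gives
\[
 \sum_j(-1)^j\int_X\td_j(X)\,e^{f^*\theta}\ge0.
\]
By continuity in $\theta$, the same holds for every semipositive constant form. Every holomorphic one-form on $X$ comes from the Albanese torus, so we can arrange that $f^*\theta=t\sum_li\omega_l\wedge\bar\omega_l$. Dividing by $t^k$ and letting $t\to\infty$ gives the result.
\end{proof}

\end{document}
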